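\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title{Scaling Exponent of Polar Codes:\\ A Short Proof with Explicit Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a polar code of block length $N$ and rate $R$, used over a binary memoryless symmetric channel $W$ of capacity $I(W)$ and decoded by successive cancellation. Mondelli, Hassani, and Urbanke proved that a test function which contracts by a factor below $2^{-1/\mu}$ at each polarization step yields codes with any prescribed error probability and $N=O((I(W)-R)^{-\mu})$. From functions computed on a million sample points, they obtained $\mu=4.714$ for every channel and $\mu=3.639$ for the erasure channel. We give simpler proofs of these results.

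First, we derive the criterion from one linear recursion and the conservation of capacity. Second, we obtain $\mu=4.714$ from the closed-form potential $(ZQ)^{5/7}$, where $Z$ is the Bhattacharyya parameter and $Q$ is the mean squared posterior bias. The verification reduces to evaluating a convex function at two points. Third, we obtain $\mu=3.639$ from an explicit function and the first coefficients of a power series. No step needs more than a pocket calculator.
\end{abstract}

\section{Introduction}

{\bf The Scaling Exponent Regime.} Fix a channel $W$ and a target block error probability. A family of codes has \emph{scaling exponent} at most $\mu$ if it meets the target at every rate $R<I(W)$ with block length $O((I(W)-R)^{-\mu})$. For polar codes \cite{Ari09}, a bound on $\mu$ has two ingredients. One finds a function of the synthetic channels whose mean decays geometrically, and one converts this decay into a count of reliable channels.

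{\bf Existing Results for Polar Codes.} That $\mu$ is finite for every binary memoryless symmetric channel (BMSC) was proved in \cite{GX15,HAU14}. Test functions built from powers of $z$ and $1-z$ led to $\mu\le6$ in \cite{HAU14} and to $\mu\le5.702$ in \cite{GB14}. In both works, the conversion step increases the exponent.

Mondelli, Hassani, and Urbanke removed this loss \cite[Theorem 1]{MHU16}. They mix the test function with a small power of $z(1-z)$, show that the mixture still contracts, and then follow three groups of channels to the limit of the polarization process. They deduce $\mu\le4.714$ for every BMSC and $\mu\le3.639$ for the binary erasure channel (BEC) \cite[Theorem 2]{MHU16}. Each value comes from $100$ iterations of an operator on $10^6$ samples, followed by a machine verification.

Another conversion, which selects channels in many rounds and also covers moderate deviations, is given in \cite{WD18,Wang21}. Wang, Lin, Vardy, and Gabrys \cite{WLVG22} revisit the computation of $4.714$ and lower the bound to $4.63$, again by computer. The closed-form test function that they display gives $4.98$. We know of no earlier proof of either value in \cite{MHU16} that can be checked by hand.

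{\bf Contribution of the Present Work.} We reprove Theorems 1 and 2 of \cite{MHU16}, using only the basic facts listed in Section~\ref{sec:prel}.

\begin{enumerate}
\item \emph{A direct conversion.} The function $z^\alpha\sqrt{1-z^2}$ controls the capacity left in the unreliable channels. It contracts by itself near $0$ and $1$, and the test function dominates it elsewhere. No mixture and no limit theorem is needed. The small exponent $\alpha$ is an idea of \cite{MHU16}, and counting good channels by conservation of capacity is standard, see \cite{BGNRS18,GRY}.

\item \emph{A closed form for every BMSC.} We follow two channel parameters, one of which is squared by each polar transform, and take a power of their product. The same pair was used by Wang, Kulkarni, and Poor \cite{WKP07} to bound the thresholds of LDPC codes, and our Lemma~\ref{lm:step} is a two-dimensional bound of their type. For polar codes, dual parameters appear in \cite{Wang21}, and the benefit of remembering more than the Bhattacharyya parameter is shown in \cite{WLVG22}. What we add is the product potential and the proof that it contracts.

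\item \emph{A closed form for the BEC.} We use a power of $z(1-z)$ minus a multiple of $z(1-z)$, with a correction near the endpoints as in \cite{MHU16}. The signs of the coefficients of a power series replace the numerical grid.
\end{enumerate}

Section~\ref{sec:prel} fixes the notation, Section~\ref{sec:main} states and proves the two theorems, and Section~\ref{sec:concl} comments on their scope. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

Let $W$ be a BMSC with capacity $I(W)$ and Bhattacharyya parameter $Z(W)=\sum_y\sqrt{W(y\mid0)W(y\mid1)}$. Send independent uniform bits $X_1,X_2$ through two copies of $W$, and call the outputs $Y_1,Y_2$. The polar transforms of $W$ are the BMSCs
\[
W^0: X_1\oplus X_2\mapsto(Y_1,Y_2),\qquad W^1:X_2\mapsto(Y_1,Y_2,X_1\oplus X_2).
\]
With $z=Z(W)$, we have \cite{Ari09}, \cite[Exercise 4.62]{RiU08}
\begin{gather}
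I(W^0)+I(W^1)=2I(W),\qquad I(W)\le\sqrt{1-z^2},\label{eq:I}\\
z\sqrt{2-z^2}\le Z(W^0)\le2z-z^2,\qquad Z(W^1)=z^2.\label{eq:Z}
\end{gather}
Both transforms of a BEC are BECs, and in that case $Z(W^0)=2z-z^2$.

Let $W_n$ be the result of $n$ independent, uniformly chosen transforms of $W$, and put $Z_n=Z(W_n)$. Thus $W_n$ is uniform over $N=2^n$ synthetic channels. A polar code sends information over those with the smallest Bhattacharyya parameters. Its block error probability $P_{\rm e}$ under successive cancellation decoding is at most the sum of these parameters \cite{Ari09}.

Let $\mathcal W$ be the class of all BMSCs or the class of all BECs. We call $\mu$ \emph{achievable on $\mathcal W$} if, for every $p_{\rm e}\in(0,1)$ and $\nu\ge0$, there is a constant $\beta$ with the following property. For every $W\in\mathcal W$ and $0\le R<I(W)$, some polar code of rate at least $R$ satisfies
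\begin{equation}\label{eq:goal}
P_{\rm e}\le p_{\rm e}N^{-\nu},\qquad N\le\frac{\beta}{(I(W)-R)^\mu}.
\end{equation}
In particular, $\beta$ does not depend on $W$ or $R$.

We call $\Phi:\mathcal W\to[0,1]$ a \emph{$\lambda$-potential} if
\begin{equation}\label{eq:pot}
\frac{\Phi(W^0)+\Phi(W^1)}2\le\lambda\Phi(W)\qquad\text{for all }W\in\mathcal W,
\end{equation}
and if, for every $\delta>0$, it is bounded away from $0$ on the channels with $\delta\le Z(W)\le1-\delta$.

\section{Upper Bounds on the Scaling Exponent}\label{sec:main}

\subsection{Main Result: Statement and Discussion}

\begin{theorem}[Contraction Criterion]\label{th:crit}
Let $\mu>2$. Let $h:[0,1]\to[0,1]$ vanish at $0$ and $1$ and be positive in between. If
\begin{equation}\label{eq:h}
\sup_{x\in(0,1),\ y\in[x\sqrt{2-x^2},\,2x-x^2]}\frac{h(x^2)+h(y)}{2h(x)}<2^{-1/\mu},
\end{equation}
then $\mu$ is achievable on BMSCs. If $h$ is bounded away from $0$ on compact subsets of $(0,1)$ and
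\begin{equation}\label{eq:hBEC}
\sup_{x\in(0,1)}\frac{h(x^2)+h(2x-x^2)}{2h(x)}<2^{-1/\mu},
\end{equation}
then $\mu$ is achievable on BECs.
\end{theorem}

\begin{theorem}[Explicit Exponents]\label{th:values}
The exponent $4.714$ is achievable on BMSCs, and the exponent $3.639$ is achievable on BECs.
\end{theorem}

Two remarks relate these statements to the original ones.

\begin{rmk}[Decay of the Error Probability]
The case $\nu=0$ of \eqref{eq:goal} is the conclusion of Theorems 1 and 2 of \cite{MHU16}. The case $\nu>0$ is the extension sketched in Remark 4 of that paper, and it costs nothing extra here.
\end{rmk}

\begin{rmk}[Regularity of $h$]
The lower bound on compact sets in the BEC clause holds for every continuous $h$. It is not listed in \cite{MHU16}, but the proof there also relies on such a bound: the constant $c_3$ of its Lemma 6, a supremum of $(x(1-x))^\alpha/h(x)$ over an interval, has to be finite. Under \eqref{eq:h}, the lower bound is automatic, as we show below.
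\end{rmk}

\subsection{From a Potential to a Code: Proof of Theorem \ref{th:crit}}

Both theorems rest on the following lemma.

\begin{lemma}[From Potential to Scaling Exponent]\label{lm:pot}
Let $\mu>2$. If $\mathcal W$ has a $\lambda$-potential with $\lambda<2^{-1/\mu}$, then $\mu$ is achievable on $\mathcal W$.
\end{lemma}

\begin{IEEEproof}
Since $\mu>2$, we may increase $\lambda$ so that $2^{-1/2}<\lambda<2^{-1/\mu}$. Choose $\alpha\in(0,1/2]$ with $2^{(1+\nu)\alpha}\lambda<2^{-1/\mu}$, and let $g(z)=z^\alpha\sqrt{1-z^2}$. For $z=Z(W)$, \eqref{eq:Z} gives $Z(W^0)\le2z$ and $1-Z(W^0)^2\le(1-z^2)^2$. Hence
\[
\frac{g(Z(W^0))+g(Z(W^1))}2\le g(z)\,\frac{2^\alpha\sqrt{1-z^2}+z^\alpha\sqrt{1+z^2}}2 .
\]
The last fraction is continuous and is at most $2^{-1/2}$ at $z=0$ and $z=1$. It is therefore at most $\lambda$ outside some interval $[\delta,1-\delta]$. Inside that interval, the left side is at most $1\le K\Phi(W)$, for a constant $K$. As $\E[\Phi(W_n)]\le\lambda^n$ by \eqref{eq:pot}, we get
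\[
\E[g(Z_{n+1})]\le\lambda\,\E[g(Z_n)]+K\lambda^n,\qquad\text{so}\qquad \E[g(Z_n)]\le(1+Kn/\lambda)\lambda^n .
\]
Put $\tau=p_{\rm e}2^{-(1+\nu)n}$. Then, for a constant $C\ge1$ independent of $W$ and $n$,
\begin{equation}\label{eq:count}
I(W)\overset{\rm(a)}{=}\E[I(W_n)]\overset{\rm(b)}{\le}\PP(Z_n\le\tau)+\tau^{-\alpha}\E[g(Z_n)]\overset{\rm(c)}{\le}\PP(Z_n\le\tau)+C2^{-n/\mu}.
\end{equation}
Here (a) is the identity in \eqref{eq:I}, (b) holds because $I(W_n)\le\sqrt{1-Z_n^2}\le\tau^{-\alpha}g(Z_n)$ when $Z_n>\tau$, and (c) follows from the choice of $\alpha$.

Take the least $n\ge0$ with $C2^{-n/\mu}\le I(W)-R$, and use the synthetic channels with Bhattacharyya parameter at most $\tau$. The rate is at least $R$ and $P_{\rm e}\le N\tau$. This proves \eqref{eq:goal} with $\beta=2C^\mu$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:crit}]
Apply Lemma~\ref{lm:pot} to $\Phi(W)=h(Z(W))$, with $\lambda$ equal to the supremum in \eqref{eq:h} or \eqref{eq:hBEC}. Only the lower bound on $h$ under \eqref{eq:h} needs a check. Given $x_0\in(0,1)$, pick $y$ strictly between $x_0\sqrt{2-x_0^2}$ and $2x_0-x_0^2$. This $y$ is admissible in \eqref{eq:h} for all $x$ near $x_0$, so $h(x)\ge h(y)/2>0$ for such $x$. Compactness gives the claim.
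\end{IEEEproof}

\subsection{A Product Potential: Proof of Theorem \ref{th:values} for Any BMSC}

For a uniform input $X$ with output $Y$, let $d=\PP(X=0\mid Y)-\PP(X=1\mid Y)$ be the posterior bias. Then $Z(W)=\E[\sqrt{1-d^2}]$. Define $Q(W)=\E[d^2]$, and abbreviate
\[
Z=Z(W),\qquad Q=Q(W),\qquad \varepsilon=1-Z,\qquad D=Z+Q-1.
\]
For a BEC, $D=0$. The next lemma, proved in Appendix~\ref{app:step} by two applications of the Cauchy--Schwarz inequality, shows that a positive $D$ slows the growth of both parameters.

\begin{lemma}[One Step for Two Parameters]\label{lm:step}
We have $0\le D\le Z\varepsilon$ and $Q(W^0)=Q^2$. If $0<Z<1$, the ratios $u=Q(W^1)/Q$ and $v=Z(W^0)/Z$ satisfy
\begin{equation}\label{eq:uv}
1\le u\le2-\varepsilon-D-\frac{48}{49}\,\frac{D^3}{\varepsilon^2},\qquad 1\le v\le2-\frac{Z^3}{Z^2-D^2}.
\end{equation}
\end{lemma}

We show that
\[
\Phi(W)=(ZQ)^{5/7}
\]
is a potential. The required lower bound follows from $Q\ge1-Z$. If $Z\in\{0,1\}$, both sides of \eqref{eq:pot} vanish, so let $0<Z<1$. Put $U=(1+D)u$ and $V=(1+D)v$. Since $Z+Q=1+D$, H\"older's inequality gives
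\begin{equation}\label{eq:holder}
\frac{\Phi(W^1)+\Phi(W^0)}{\Phi(W)}=(Zu)^{5/7}+(Qv)^{5/7}\le(Z+Q)^{5/7}\bigl(u^{5/2}+v^{5/2}\bigr)^{2/7}=\bigl(U^{5/2}+V^{5/2}\bigr)^{2/7}.
\end{equation}

We now confine $(U,V)$ to a fixed pentagon. The AM--GM inequality turns \eqref{eq:uv} into the linear bounds
\begin{equation}\label{eq:lin}
\begin{aligned}
u&\le2-\varepsilon-D,&\qquad v&\le2-\tfrac12Z-1.66D,\\
u&\le2-\tfrac12\varepsilon-2.16D,& v&\le2-Z,\\
u&\le2-\tfrac{27}{32}\varepsilon-1.54D,& v&\le2-\tfrac{27}{32}(Z+D).
\end{aligned}
\end{equation}
Indeed, the left column comes from $\theta=0,\frac12,\frac5{32}$ in
\[
\frac{48}{49}\,\frac{D^3}{\varepsilon^2}+\frac{\theta\varepsilon}2+\frac{\theta\varepsilon}2\ge3\Bigl(\frac{12\theta^2}{49}\Bigr)^{1/3}D .
\]
In the right column, the second bound is immediate, and the third is the inequality $(Z+D)^2(Z-D)\le\frac{32}{27}Z^3$. For the first, apply $1/\omega\ge\frac83-\frac{16}9\omega$ to $\omega=1-D^2/Z^2$, which gives
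\[
\frac{Z^3}{Z^2-D^2}\ge\frac Z2+\frac{7Z}{18}+\frac{16D^2}{9Z}\ge\frac Z2+\frac{2\sqrt{56}}9D\ge\frac Z2+1.66D .
\]

As $Z+\varepsilon=1$, the three rows of \eqref{eq:lin} yield, in order,
\[
u+2v\le5-4.32D,\qquad 2u+v\le5-4.32D,\qquad u+v\le3.15625-2.38375D .
\]
Multiply by $1+D$ and use $(1+D)(b-cD)\le(b+c)^2/(4c)$, valid for $c>0$. The result is
\[
U+2V\le5.027,\qquad 2U+V\le5.027,\qquad U+V\le3.219,\qquad U,V\ge1 .
\]
Up to exchanging the coordinates, the vertices of this pentagon are $(1,1)$, $(1,2.0135)$, and $(1.411,1.808)$. The convex function $U^{5/2}+V^{5/2}$ is largest at a vertex, and
\[
1+2.0135^{5/2}<6.753,\qquad 1.411^{5/2}+1.808^{5/2}<2.365+4.396=6.761 .
\]
By \eqref{eq:holder}, $\Phi$ is a $\lambda$-potential with
\[
\lambda=\tfrac12\cdot6.761^{2/7}<0.86322<2^{-1/4.714}.
\]
Lemma~\ref{lm:pot} now shows that $4.714$ is achievable on BMSCs.\hfill$\blacksquare$

\subsection{An Explicit Test Function: Proof of Theorem \ref{th:values} for the BEC}

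Write $Th(x)=(h(x^2)+h(2x-x^2))/2$ and $r=4x(1-x)$. Set $a=0.73$ and $\lambda=0.82655<2^{-1/3.639}$, and define
\[
h=h_0+0.0016\,h_1,\qquad h_0=r^a-0.208\,r,\qquad h_1=r^{a/2}\,\ind{r\le0.001}.
\]
Then $h(0)=h(1)=0$ and $0.79\,r^a\le h\le1$. By Theorem~\ref{th:crit}, it is enough to prove $Th\le\lambda h$. Both sides are invariant under $x\mapsto1-x$, so let $0<x\le1/2$.

Put $t=1-2x$ and $w=t^2=1-r$. The maps $x\mapsto x^2$ and $x\mapsto2x-x^2$ multiply $r$ by
\[
A=x(1+x)=\frac{(1-t)(3-t)}4\qquad\text{and}\qquad B=(1-x)(2-x)=\frac{(1+t)(3+t)}4,
\]
respectively. We use the following bounds:
\begin{equation}\label{eq:AB}
\min(r,\tfrac34)\le rB\le2r,\qquad A\ge r/4,\qquad A\le0.26\,r\ \text{ if }r\le0.064 .
\end{equation}
The lower bound on $rB$ holds because $x\le2x-x^2\le3/4$. The last bound holds because $r\le0.064$ forces $x<0.017$. Since $(A+B)/2=(3+w)/4$, we have
\begin{equation}\label{eq:G}
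\frac{\lambda h_0-Th_0}{r^a}=G(w)\triangleq\lambda-\frac{A^a+B^a}2+0.052\,(w-0.3062)(1-w)^{0.27}.
\end{equation}
The next lemma is proved in Appendix~\ref{app:G}.

\begin{lemma}[Lower Bounds on $G$]\label{lm:G}
If $r\le0.001$, then $G(w)\ge-0.0028$. If $r\ge0.001$, then $G(w)\ge0.00085\,w^5$.
\end{lemma}

Thus $h_0$ can fail only for $r\le0.001$, and $h_1$ repairs this. By \eqref{eq:AB}, we have $h_1(2x-x^2)\le2^{a/2}h_1(x)$. Moreover, $h_1(x^2)$ vanishes if $r>0.064$, and otherwise it is at most $(0.26\,r^2)^{a/2}\le0.62\,r^a$. As $(\lambda-2^{a/2-1})\cdot0.001^{-a/2}>2.2$, it follows that
\[
\frac{\lambda h-Th}{r^a}\ge G(w)+0.0016\,\bigl(2.2\cdot\ind{r\le0.001}-0.31\cdot\ind{r\le0.064}\bigr).
\]
For $r\le0.001$, the right side is at least $-0.0028+0.0030>0$. For $0.001<r\le0.064$, it is at least $0.00085\cdot0.936^5-0.0005>0$. For $r>0.064$, it equals $G(w)\ge0$. Hence $Th\le\lambda h$, and $3.639$ is achievable on BECs.\hfill$\blacksquare$

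\section{Concluding Remarks}\label{sec:concl}

Lemma~\ref{lm:pot} does not require the potential to be a function of the Bhattacharyya parameter, and this freedom is what removes the computer from the general bound. According to the numerical evidence in \cite{MHU16}, condition \eqref{eq:h} cannot give less than about $4.695$, so a function $h$ must be nearly optimal to give $4.714$. With a second parameter, a pure power suffices. We do not recover the value $4.63$ of \cite{WLVG22}. Both H\"older's inequality and the pentagon lose something, and it would be interesting to know the best exponent that a potential depending on $(Z,Q)$ can give.

We have not revisited the results of \cite{MHU16} on moderate deviations and error floors. The proof of the former (Theorem 7 there) uses $h$ only through an estimate of the form \eqref{eq:count}, so it also applies to the potentials given here.

\appendices

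\section{Proof of Lemma \ref{lm:step}}\label{app:step}

\begin{IEEEproof}
Let $x=\sqrt{1-d^2}\in[0,1]$. Then $\E[x]=Z$ and $\E[x^2]=1-Q$, so $D=\E[x(1-x)]$. By Jensen's inequality, $0\le D\le Z\varepsilon$.

Let $d_1,d_2$ be the biases in two independent uses of $W$, with corresponding values $x_1,x_2$. The bias of $W^0$ is $d_1d_2$. Given $(Y_1,Y_2)$, Bayes' rule shows that the bias of $W^1$ equals $(d_2\pm d_1)/(1\pm d_1d_2)$ with probability $(1\pm d_1d_2)/2$. One minus its square is $x_1^2x_2^2/(1\pm d_1d_2)^2$. Hence, with $f=\sqrt{1-(1-x_1^2)(1-x_2^2)}$,
\[
Q(W^0)=Q^2,\qquad Z(W^0)=\E[f],\qquad 1-Q(W^1)=\E\bigl[x_1^2x_2^2/f^2\bigr].
\]
Fractions of the form $0/0$, which occur only when $x_1=x_2=0$, are read as $0$. Since $f\ge x_1$, we get $u,v\ge1$.

\emph{Upper bound on $v$.} Let $s=1-(1-x_1)(1-x_2)$. Expanding gives $f^2=s^2-2x_1x_2(1-s)$, and so
\[
f\le\frac{f^2+s^2}{2s}=x_1+x_2-\frac{x_1x_2}s .
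\]
By the Cauchy--Schwarz inequality and independence,
\[
\E\Bigl[\frac{x_1x_2}s\Bigr]\ge\frac{\E[x_1x_2]^2}{\E[x_1x_2s]}=\frac{Z^4}{Z^2-D^2}.
\]
Thus $Z(W^0)\le2Z-Z^4/(Z^2-D^2)$, as claimed.

\emph{Upper bound on $u$.} From $1=f^2+(1-x_1^2)(1-x_2^2)$ we obtain $1-Q(W^1)=(1-Q)^2+\Delta$, where
\[
\Delta=\E\Bigl[\frac{x_1^2x_2^2(1-x_1^2)(1-x_2^2)}{f^2}\Bigr]\ge0.
\]
Equivalently, $u=2-Q-\Delta/Q$. Now
\begin{align*}
D^4&\overset{\rm(a)}{\le}\Delta\cdot\E\Bigl[f^2\,\frac{(1-x_1)(1-x_2)}{(1+x_1)(1+x_2)}\Bigr]
\overset{\rm(b)}{=}\Delta\Bigl(\E\Bigl[\frac{1-x}{1+x}\Bigr]^2-\E\bigl[(1-x)^2\bigr]^2\Bigr)\\
&\overset{\rm(c)}{\le}\Delta\Bigl(\bigl(\varepsilon-\tfrac12D\bigr)^2-(\varepsilon-D)^2\Bigr)=\Delta\,D\bigl(\varepsilon-\tfrac34D\bigr).
\end{align*}
Step (a) is the Cauchy--Schwarz inequality applied to $D^2=\E[x_1(1-x_1)x_2(1-x_2)]$. Step (b) uses the definition of $f$ and independence. Step (c) uses $1/(1+x)\le1-x/2$ on $[0,1]$. Finally, $Q=\varepsilon+D$ and
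\[
Q\bigl(\varepsilon-\tfrac34D\bigr)=\tfrac{49}{48}\varepsilon^2-\tfrac34\bigl(D-\tfrac16\varepsilon\bigr)^2\le\tfrac{49}{48}\varepsilon^2 .
\]
Therefore $\Delta/Q\ge\frac{48}{49}D^3/\varepsilon^2$, which completes the proof.
\end{IEEEproof}

\section{Proof of Lemma \ref{lm:G}}\label{app:G}

\begin{IEEEproof}
\emph{Small $r$.} For $r\le0.001$, \eqref{eq:AB} and \eqref{eq:G} give
\[
G(w)\ge\lambda-2^{a-1}+r^{0.27}\bigl(0.036-\tfrac12\cdot0.26^a\,r^{0.46}\bigr)\ge-0.0028+0.028\,r^{0.27}.
\]
This proves the first claim. It also shows that
\begin{equation}\label{eq:end}
G(0.999)>0.0015 .
\end{equation}

\emph{Power series.} For $|t|<1$ and $|w|<1$, write
\[
-A^a=\sum_{j\ge0}p_jt^j,\qquad 0.052\,(0.3062-w)(1-w)^{0.27}=\sum_{k\ge0}q_kw^k .
\]
The $q_k$ come from the binomial series. The function $\psi=A^a$ satisfies $(3-4t+t^2)\psi'=a(2t-4)\psi$. Hence $p_0=-(3/4)^a$, $p_1=-4ap_0/3$, and
\begin{equation}\label{eq:rec}
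3(j+1)p_{j+1}=4(j-a)p_j-(j-1-2a)p_{j-1},\qquad j\ge1.
\end{equation}
Since $B(t)=A(-t)$, we have $G(w)=\sum_ke_kw^k$, with $e_0=\lambda+p_0-q_0$ and $e_k=p_{2k}-q_k$ for $k\ge1$. The first values, in units of $10^{-6}$ and to within $0.1$ unit, are
\[
\begin{array}{c|rrrrrrr}
k&0&1&2&3&4&5&6\\\hline
p_{2k}&-810577.8&-55227.4&9410.2&5566.8&3506.5&2412.7&1770.0\\
p_{2k+1}&788962.4&9152.0&7266.1&4363.2&2881.3&2052.7&\\
q_k&15922.4&-56299.0&12470.8&4219.7&2337.6&1556.2&\\
e_k&49.8&1071.7&-3060.6&1347.1&1168.9&856.5&
\end{array}
\]

\emph{The first terms.} For $w\ge0$, we have $w^3\ge\frac43w^2-\frac49w$ and $w^4\ge\frac43w^2-\frac{16}{27}w$, by the tangent lines to $w^2$ and $w^3$ at $2/3$. Thus
\[
10^6\sum_{k\le4}e_kw^k\ge49+1071w-3061w^2+1347w^3+1168w^4\ge49-220w+292w^2>0,
\]
because the last quadratic has negative discriminant. As $e_5>0.00085$, it remains to show that $S(w)=\sum_{k\ge6}e_kw^k$ is nonnegative on $[0,0.999]$.

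\emph{The remaining terms.} Let $\rho_j=p_{j+1}/p_j$. We claim that $\frac12\le\rho_j\le1-\frac3{2j}$ for $j\ge11$. The table gives $0.862<\rho_{11}<0.863$, which settles $j=11$. Let $j\ge12$ and assume the claim for $j-1$, that is, $\frac{j-1}{j-2.5}\le1/\rho_{j-1}\le2$. By \eqref{eq:rec},
\[
2(j+1)\le3(j+1)\rho_j=4j-2.92-\frac{j-2.46}{\rho_{j-1}}\le3j-1.92 .
\]
Hence $\frac23\le\rho_j\le\frac{j-0.64}{j+1}\le1-\frac3{2j}$, and the claim follows. For $k\ge6$, the middle bound gives
\[
\frac{p_{2k+2}}{p_{2k}}\le\frac{(k-0.32)(k+0.18)}{(k+0.5)(k+1)}\le\frac{k-0.55}{k+1}.
\]
On the other hand, put $\kappa=1.27\cdot0.3062/0.6938=0.560\ldots$ For $k\ge6$, the coefficient $q_k$ is a positive constant times $\bigl|\binom{0.27}{k-1}\bigr|(k+\kappa)/k$, so
\[
\frac{q_{k+1}}{q_k}=\frac1{k+1}\Bigl(k-0.27-\frac{1.27+\kappa}{k+\kappa}\Bigr)\ge\frac{k-0.55}{k+1}.
\]
Therefore $p_{2k}/q_k$ is nonincreasing for $k\ge6$. In particular, once a coefficient of $S$ is negative, so are all later ones.

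If no coefficient of $S$ is negative, we are done. Otherwise, let $m$ be the index of the first negative one. Every term of $S(w)/w^m$ is then nonincreasing on $(0,1)$. The table gives $\sum_{k\le5}e_k\,0.999^k<0.00145$, so $S(0.999)>0$ by \eqref{eq:end}. Hence $S\ge0$ on $[0,0.999]$, and the second claim follows.
\end{IEEEproof}

\end{document}
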